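\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{examples}[proposition]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Span}{\mathsf{Span}}
\newcommand{\hSpan}{\mathsf{hSpan}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\PsMon}{\mathsf{PsMon}_{\mathsf{opl}}}
\newcommand{\PsComon}{\mathsf{PsComon}_{\mathsf{opl}}}
\newcommand{\OplBimon}{\mathsf{OplBimon}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tt}{\mathcal{T}}
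\newcommand{\Ww}{\mathcal{W}}
\newcommand{\ot}{\otimes}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\grid}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The classification of oplax Hopf monoids in $\Span|\Vv$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the oplax Hopf monoids in the monoidal bicategory $\Span|\Vv$, for any braided monoidal category $\Vv$. Those lying over two prescribed structures on a set $X^2$ were identified in \cite{BFVV} with Hopf $\Vv$-categories and opcategories. With no hypothesis on the underlying object, we show that they are exactly the Hopf algebras graded by a vacant double groupoid, or equivalently by a matched pair of groupoids. We also determine all oplax bimonoids, and all oplax bimonoid morphisms between oplax Hopf monoids. Finally, over a field, an oplax Hopf monoid is Frobenius if and only if its components are finite dimensional.
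\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several generalizations of Hopf algebras replace a single object by an indexed family. In a \emph{Hopf category} \cite{BCV} the multiplication relates different members of the family, while each member is a coalgebra. In Turaev's \emph{Hopf group-coalgebras} \cite{Vir} the two roles are exchanged. B\"ohm \cite{Bohm} introduced bicategories $\Span|\Vv$ in order to view such families as Hopf monads.

Buckley, Fieremans, Vasilakopoulou and Vercruysse \cite{BFVV} defined \emph{oplax bimonoids} and \emph{oplax Hopf monoids} in any braided monoidal bicategory. Their main theorem \cite[\S6.2]{BFVV} concerns the objects of $\Span|\Vv$ whose index set is a square $X^2$, carrying a prescribed structure built from the codiscrete groupoid and the diagonal. Under this hypothesis, oplax Hopf monoids are Hopf $\Vv$-categories or Hopf $\Vv$-opcategories. They also observe that every groupoid gives an oplax Hopf monoid in $\Span$. This leaves the question of which other oplax Hopf monoids exist. A priori, the multiplication and comultiplication of the index set may be multivalued, the antipode may be any span, and the structure 2-cells are additional data.

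In this work we remove the hypothesis from every part of that theorem. The central point is that an oplax antipode is very restrictive. We prove that \emph{the oplax Hopf monoids in $\Span$ are exactly the vacant double groupoids} (Theorem~\ref{thm:span}), and that the same holds for spans in any category with finite limits. The structure 2-cells are unique, and their coherence axioms follow from their existence. Consequently \emph{the oplax Hopf monoids in $\Span|\Vv$ are exactly the Hopf algebras graded by a vacant double groupoid} (Theorem~\ref{thm:main}). Hopf categories and Hopf group-coalgebras are cases where one of the two directions of the double groupoid is trivial. Oplax bimonoids are far more plentiful, and we classify them by bisimplicial sets. We also describe all oplax bimonoid morphisms between oplax Hopf monoids, whereas \cite{BFVV} treats those induced by a function on objects.

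Vacant double groupoids are due to Mackenzie \cite{Mac}, who showed that they amount to matched pairs of groupoids. The closest earlier work is that of Andruskiewitsch and Natale \cite{AN}, who characterized them among double groupoids by a factorization property and built a weak Hopf algebra from each finite one. Matched pairs of \emph{groups} were recovered from Hopf objects by Zakrzewski \cite{Zak} for relations, and by Lu, Yan and Zhu \cite{LYZ} for finite dimensional Hopf algebras with a positive basis. Our counting argument is in the spirit of the latter. Ca\~nez \cite{Can} extended Zakrzewski's approach to double groupoids by means of a different, Hopf algebroid-like notion. Here we assume no finiteness, no involution and no groupoid structure.

For oplax bimonoids we rely on Stern's theorem \cite{Ste} that pseudomonoids in spans are the 2-Segal objects of \cite{DK,GKT}. Penney \cite{Pen} constructed a lax bialgebra from any double 2-Segal space, in a setting where 2-cells are spans of spans. We determine which double 2-Segal sets give oplax bimonoids in $\Span$, and show that there are no other oplax bimonoids.

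We end with the relation between Hopf and Frobenius structures, a question raised at the close of \cite{BFVV}. Over a field, we show that the pseudomonoid underlying an oplax Hopf monoid is Frobenius precisely when its components are finite dimensional. This extends to all oplax Hopf monoids the implication from Hopf to Frobenius in the Larson--Sweedler theorem for Hopf categories \cite{BFVV2}. That paper also treats more general $\Vv$ and a converse in terms of integrals, which we do not address.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:bimon} and~\ref{sec:hopf}, which are independent of each other, classify oplax bimonoids and oplax Hopf monoids in $\Span$. Section~\ref{sec:V} passes to $\Span|\Vv$ and treats morphisms, and Section~\ref{sec:frob} treats Frobenius structures. The appendix records what we need about the coherence axioms.

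\section{Preliminaries}\label{sec:prelim}

In this section we recall the notions of \cite{BFVV} and some facts about double groupoids. Throughout, $(\Vv,\ot,I,\sigma)$ is a braided monoidal category, written as if strict.

\subsection{Oplax bimonoids and oplax Hopf monoids}

Let $\Kk$ be a braided monoidal bicategory. An \emph{oplax morphism} of pseudomonoids is a 1-cell $g$ with 2-cells $\phi\colon gm\To m(g\ot g)$ and $\phi_0\colon gj\To j$, compatible with the associators and unitors. With the 2-cells that respect $\phi$ and $\phi_0$, these form a monoidal bicategory $\PsMon(\Kk)$. An oplax morphism of pseudocomonoids has instead 2-cells $\psi\colon(g\ot g)\delta\To\delta g$ and $\psi_0\colon\eps\To\eps g$. The bicategory of \emph{oplax bimonoids} is
\[\OplBimon(\Kk)=\PsComon(\PsMon(\Kk)).\]
Thus an oplax bimonoid is a pseudomonoid $(M,m,j)$ and pseudocomonoid $(M,\delta,\eps)$ with 2-cells
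\begin{equation}\label{eq:cells}
\begin{gathered}
\theta\colon\delta m\To(m\ot m)(1\ot\sigma\ot1)(\delta\ot\delta),\\
\theta_0\colon\delta j\To j\ot j,\qquad\chi\colon\eps m\To\eps\ot\eps,\qquad\chi_0\colon\eps j\To1_I,
\end{gathered}
\end{equation}
subject to the axioms summarized in Appendix~\ref{app:obj}.

The category $\Kk(M,M)$ is monoidal under the convolution $g\odot g'=m(g\ot g')\delta$, with unit $j\eps$. An \emph{oplax antipode} is a 1-cell $s\colon M\to M$ with 2-cells
\begin{equation}\label{eq:tau}
\tau_1\colon1_M\odot s\To j\eps,\qquad\tau_2\colon s\odot1_M\To j\eps
\end{equation}
such that the two induced 2-cells $1_M\odot s\odot1_M\To1_M$ are equal and invertible, and likewise the two induced 2-cells $s\odot1_M\odot s\To s$. An \emph{oplax Hopf monoid} is an oplax bimonoid with an oplax antipode.

Two structures of one of these kinds on the same object are \emph{isomorphic} if there are invertible 2-cells between their structure 1-cells which carry the structure 2-cells of one to those of the other.

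\subsection{The bicategories $\Span$ and $\Span|\Vv$}

We write $\Span(\Cc)$ for the bicategory of spans and maps of spans in a category $\Cc$ with finite limits. It is symmetric monoidal under the product, and $\Span=\Span(\Set)$. A span is a \emph{relation} if its legs are jointly monic.

\begin{remark}\label{rem:relation}
As noted in \cite[\S4.1]{BFVV}, there is at most one 2-cell from a given span to a relation. In particular, any 2-cell between isomorphic relations is invertible.
\end{remark}

An object of $\Span|\Vv$ \cite[\S5]{BFVV} is a set $B$ with a family $(A_x)_{x\in B}$ of objects of $\Vv$. A 1-cell is a span $B\xleftarrow{p}W\xrightarrow{q}B'$ with \emph{components} $\alpha_u\colon A_{p(u)}\to A'_{q(u)}$ for $u\in W$. A 2-cell $\alpha\To\beta$ is a map of spans $h$ such that
\begin{equation}\label{eq:factor}
\alpha_u=\beta_{h(u)}\qquad\text{for all }u.
\end{equation}
Composites, tensor products and the braiding are those of $\Span$ on index sets and those of $\Vv$ on components. The forgetful functor to $\Span$ preserves all this structure strictly.

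\begin{remark}\label{rem:lift}
Equality of parallel 2-cells and invertibility of 2-cells in $\Span|\Vv$ are both detected in $\Span$. Hence a pseudo(co)monoid, an oplax bimonoid, an oplax Hopf monoid or an oplax bimonoid morphism in $\Span|\Vv$ consists of a structure of the same kind in $\Span$, together with components for its 1-cells such that each of its structure 2-cells satisfies \eqref{eq:factor}. There are no further axioms.
\end{remark}

\subsection{Vacant double groupoids}

We identify the objects of a category with its identity arrows. A \emph{double category} is a set $B$ of \emph{boxes} with two category structures. The \emph{horizontal} one has identities $E\subseteq B$, source and target $l,r\colon B\to E$ (left and right), and composite $xy$ when $r(x)=l(y)$. The \emph{vertical} one has identities $F\subseteq B$, source and target $t,b\colon B\to F$ (top and bottom), and composite $x*y$ when $b(x)=t(y)$. A \emph{grid} is a rectangular array of boxes in which neighbours are composable. One requires that $l,r$ be endofunctors of the vertical category, that $t,b$ be endofunctors of the horizontal category, and that the interchange law
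\[(xy)*(zw)=(x*z)(y*w)\]
hold for each grid $\grid xyzw$. The elements of $P=E\cap F$ are the \emph{points}. A \emph{double functor} is a map of boxes that is a functor for both structures.

In a \emph{double groupoid} every box has a horizontal inverse $x^h$ and a vertical inverse $x^v$. The interchange law gives $(x^h)^v=(x^v)^h$, and this box is denoted $x^{-1}$. A double groupoid is \emph{vacant} if for all $f\in F$ and $e\in E$ with $l(f)=t(e)$ there is exactly one box with top $f$ and left side $e$. By taking inverses, the same then holds at the other three corners. Exchanging the two directions gives the \emph{transpose} double groupoid, which is again vacant.

\begin{examples}\label{ex:vacant}\hfill
\begin{enumerate}
\item A groupoid is a vacant double groupoid with discrete vertical category, that is $F=B$. We call this its \emph{horizontal} double groupoid, and the transpose its \emph{vertical} one.
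\item Let $H$ and $K$ be wide subgroupoids of a groupoid in which each arrow is uniquely a product $hk$ with $h\in H$ and $k\in K$. The commutative squares with top and bottom in $H$ and sides in $K$ form a vacant double groupoid. Every vacant double groupoid comes from such an \emph{exact factorization}, or equivalently from a matched pair of groupoids \cite{Mac}, \cite[\S2]{AN}.
\end{enumerate}
\end{examples}

The next lemma is in substance contained in \cite[\S2]{AN}.

\begin{lemma}\label{lem:cross}
In a vacant double groupoid, a grid is determined by the composites of its rows and of its columns. Moreover:
\begin{enumerate}[(a)]
\item if $xy=z*w$, there are boxes $u_{ik}$ with $x=u_{11}*u_{21}$, $y=u_{12}*u_{22}$, $z=u_{11}u_{12}$ and $w=u_{21}u_{22}$;
\item if $x*y\in E$, then $x,y\in E$;
\item if $xy\in F$, then $x,y\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The column composites determine the tops of the first row, and the row composites determine the left sides of the first column. By vacancy, such a border is filled in exactly one way, box by box from the upper left corner.

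For (a), fill the border with tops $t(x),t(y)$ and left sides $l(z),l(w)$. Comparing tops and left sides shows that the first column composes to $x$, the first row to $z$, and the whole grid to $xy=z*w$. The other two equations follow by cancellation.

For (b), a box $x$ with $t(x)\in P$ has the same top and left side as $l(x)$, so it lies in $E$. If $x*y\in E$, this applies first to $x$ and then to $y$. Statement (c) is the transpose of (b).
\end{proof}

\section{Oplax bimonoids in $\Span$}\label{sec:bimon}

In this section we classify the oplax bimonoids in $\Span$. We express oplax morphisms as spans of pseudomonoids, which allows us to apply Stern's theorem twice.

\subsection{Pseudomonoids and 2-Segal objects}

A pseudomonoid $X$ in $\Span(\Cc)$ consists of spans
\begin{equation}\label{eq:trunc}
X_1\times X_1\xleftarrow{(d_2,d_0)}X_2\xrightarrow{d_1}X_1,\qquad1\leftarrow X_0\xrightarrow{s_0}X_1,
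\end{equation}
an associator and two unitors. A \emph{homomorphism} is a triple of maps $X_n\to Y_n$, for $n=0,1,2$, commuting with all legs, the associators and the unitors. This defines a category $\PM(\Cc)$. The category $\PM=\PM(\Set)$ has finite limits, computed in each degree.

A simplicial object $X$ is \emph{2-Segal} if, for each triangulation of the polygon with vertices $0,\dots,n$, the object $X_n$ is the limit of the corresponding diagram of copies of $X_2$ and $X_1$. The unitality condition of \cite{DK} is automatic \cite{FGKPW}. Such an object makes \eqref{eq:trunc} a pseudomonoid. Its associator comes from the two triangulations of the square, and its unitors from the degeneracies $X_1\to X_2$.

\begin{theorem}[Stern]\label{thm:stern}
This construction is an equivalence from the category of 2-Segal objects of $\Cc$ and simplicial maps to $\PM(\Cc)$.
\end{theorem}

See \cite{Ste,Ste2}, and \cite{MM} for an elementary proof of essential surjectivity when $\Cc=\Set$. The form stated here can be recovered from that case as follows. A homomorphism extends uniquely to a simplicial map, because the simplicial operators up to degree $3$ are determined by the legs, associator and unitors, and 2-Segal sets are 3-coskeletal \cite{BOORS}. For general $\Cc$, apply the resulting equivalence to the hom-sets $\Cc(Z,X_n)$, naturally in $Z$. The higher degrees are representable, being finite limits of $X_1$ and $X_2$.

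\subsection{Oplax morphisms as spans}

Following \cite{GKT}, call a homomorphism $W\to X$ in $\PM$ \emph{culf} if $W_n\to X_n\times_{X_1}W_1$ is bijective for $n=0,2$, the pullbacks being taken along the right legs in \eqref{eq:trunc}. Culf homomorphisms are stable under composition, pullback and products. Related descriptions of morphisms by spans appear in \cite{God} for strong morphisms of algebras and in \cite{GHS} for oplax transformations.

\begin{proposition}\label{prop:spans}
The monoidal bicategory $\PsMon(\Span)$ is monoidally biequivalent to the locally full sub-bicategory of $\Span(\PM)$ whose 1-cells are the spans with culf left leg. The biequivalence is the identity on objects and preserves underlying spans of sets.
\end{proposition}

\begin{proof}
Let $X,Y$ be pseudomonoids and let $g$ be a span $X_1\xleftarrow{p}W_1\xrightarrow{q}Y_1$. For $n=0,2$ put $W_n=X_n\times_{X_1}W_1$. Call its two projections $p$ and the right leg. A 2-cell $\phi\colon gm\To m(g\ot g)$ is a map of spans
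\[W_2\to W_1^2\times_{Y_1^2}Y_2.\]
It therefore amounts to a left leg $W_2\to W_1^2$ and a map $q\colon W_2\to Y_2$, such that $p$ and $q$ commute with all legs. Likewise $\phi_0$ is a map $q\colon W_0\to Y_0$ commuting with the right legs.

Let $w$ be an $n$-ary operation built from $m$ and $j$, such as $m(m\ot1)$ or $m(j\ot1)$. Write $X_w$, $W_w$, $Y_w$ for the apexes of the spans it defines. Induction on $w$ shows that
\begin{equation}\label{eq:word}
W_w\cong X_w\times_{X_1}W_1,
\end{equation}
which is the apex of $gw$. It also shows that the 2-cell $gw\To wg^{\ot n}$ pasted from $\phi$ and $\phi_0$ is the map $W_w\to W_1^n\times_{Y_1^n}Y_w$ given by the left leg and $q$.

Now let $\kappa\colon w\To w'$ be the associator or a unitor. By \eqref{eq:word}, there is exactly one bijection $\kappa_W\colon W_w\to W_{w'}$ over $\kappa_X$ that preserves right legs. The axiom for $(\phi,\phi_0)$ belonging to $\kappa$ is an equation between two maps $W_w\to W_1^n\times_{Y_1^n}Y_{w'}$. Its first coordinate says that $\kappa_W$ preserves left legs, and its second that $q\kappa_W=\kappa_Yq$. When these hold, the pentagon and triangle for $W$ follow from those for $X$, again by \eqref{eq:word}. So the oplax structures on $g$ are exactly its extensions to a span $X\leftarrow W\to Y$ in $\PM$ with culf left leg, up to unique isomorphism.

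A map of spans $h\colon W_1\to W'_1$ respects $\phi$ and $\phi_0$ exactly when the maps $1\times h\colon W_n\to W'_n$ commute with the left legs and with $q$. This says that $h$ extends to a map of spans in $\PM$, and the extension is unique.

For a composite $X\leftarrow W\to Y\leftarrow W'\to Z$ we have
\[(W\times_YW')_n\cong X_n\times_{X_1}(W_1\times_{Y_1}W'_1)\qquad(n=0,2).\]
The pasted structure 2-cell sends $(a,u,u')$ to the left legs of $(a,u)\in W_n$ and of $(q(a,u),u')\in W'_n$, together with the image of the latter in $Z_n$. This is the 2-cell defined by $W\times_YW'$. Finally, the tensor product of two pseudomonoids or of two oplax morphisms is formed by taking products of all sets and maps involved, so it corresponds to the product in $\PM$. On both sides, all constraints are the canonical bijections between iterated pullbacks and products, so they agree.
\end{proof}

\subsection{Double 2-Segal sets}

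A bisimplicial set $X$ is \emph{double 2-Segal} \cite{Pen} if all $X_{\bullet,k}$ and $X_{n,\bullet}$ are 2-Segal. We say that it satisfies the \emph{cross condition} if the maps
\begin{equation}\label{eq:crosscond}
X_{n,k}\to X_{n,1}\times_{X_{1,1}}X_{1,k}\qquad(n,k\in\{0,2\})
\end{equation}
induced by the endpoint-preserving maps $[1]\to[n]$ and $[1]\to[k]$ are bijective.

\begin{theorem}\label{thm:bimon}
Up to isomorphism, the oplax bimonoid structures on a set $B$ in $\Span$ correspond bijectively to the double 2-Segal sets $X$ with $X_{1,1}=B$ that satisfy the cross condition. The spans $m,j,\delta,\eps$ have apexes $X_{2,1},X_{0,1},X_{1,2},X_{1,0}$. The sources of $\theta,\theta_0,\chi,\chi_0$ have apexes $X_{2,2},X_{0,2},X_{2,0},X_{0,0}$, and these 2-cells are given by the outer face maps.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:spans}, an oplax bimonoid is a pseudocomonoid in $\Span(\PM)$ whose comultiplication and counit have culf left legs. Reversing the spans, it is an object of $\PM(\PM)$ for which $d_1$ and $s_0$ in \eqref{eq:trunc} are culf. By Theorem~\ref{thm:stern} for $\Cc=\PM$ and for $\Cc=\Set$, the category $\PM(\PM)$ is equivalent to that of 2-Segal objects in 2-Segal sets. These are the double 2-Segal sets, since limits of 2-Segal sets are computed in each degree. The maps $X_{\bullet,2}\to X_{\bullet,1}$ and $X_{\bullet,0}\to X_{\bullet,1}$ are culf exactly when \eqref{eq:crosscond} is bijective. The description of the 2-cells is that of $\phi$ and $\phi_0$ in the preceding proof.
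\end{proof}

For any 2-Segal set $Y$, the bisimplicial set $X_{n,k}=Y_n$ satisfies these conditions. Hence every pseudomonoid in $\Span$ underlies an oplax bimonoid.

\section{Oplax Hopf monoids in $\Span$}\label{sec:hopf}

In this section we show that an oplax antipode forces both the multiplication and the comultiplication to come from groupoids, and that these groupoids form a vacant double groupoid.

\subsection{Formal sums and oplax inverses}\label{sec:sums}

Let $\hSpan$ be the category of sets and isomorphism classes of spans. Its morphisms are matrices of cardinals. A monoid structure on $B$ in $\hSpan$ is thus an associative unital product on the formal sums $\sum_{x\in B}n_xx$ with cardinal coefficients, which distributes over arbitrary sums. We call $x$ a \emph{term} of such a sum if $n_x\ne0$. There is no cancellation: if a family of formal sums adds up to a single $x\in B$, then one member equals $x$ and the others vanish.

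Fix such a monoid. The following facts are elementary; compare \cite{CKM}.

\begin{lemma}\label{lem:units}
The unit is $\sum_{e\in E}e$ for a subset $E\subseteq B$. There are retractions $l,r\colon B\to E$ such that $l(x)x=x=xr(x)$, while $ex=0$ for $e\in E\setminus\{l(x)\}$ and $xe=0$ for $e\in E\setminus\{r(x)\}$. If $z$ is a term of $xy$, then $r(x)=l(y)$, $l(z)=l(x)$ and $r(z)=r(y)$.
\end{lemma}

\begin{proof}
Write the unit as $\sum_ie_i$ with $e_i\in B$, allowing repetitions. Since $x=\sum_ie_ix$, there is exactly one index $i$ with $e_ix\neq0$, and for it $e_ix=x$. Put $l(x)=e_i$, and define $r$ symmetrically. Given $i$, choose $k$ with $e_ie_k=e_i$. This product is nonzero, so it also equals $e_k$. Hence $e_ie_i=e_i$, and $i$ is the unique index attached to $x=e_i$. So the $e_i$ are distinct and are fixed by $l$ and $r$. For the last assertion, $xy=x(r(x)y)$ vanishes unless $r(x)=l(y)$. Also $e(xy)=0$ for $e\ne l(x)$, so $ez=0$ for such $e$, and symmetrically on the right.
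\end{proof}

Call $x\in B$ \emph{invertible} if some $x'\in B$ satisfies $xx'=l(x)$ and $x'x=r(x)$. Then $l(x')=r(x)$ and $r(x')=l(x)$, the element $x'$ is unique, and $x''=x$.

\begin{lemma}\label{lem:groupoid}
If every element of $B$ is invertible, then $B$ is the set of arrows of a groupoid with identities $E$. The product of composable arrows is their composite, and all other products vanish.
\end{lemma}

\begin{proof}
Suppose $r(x)=l(y)$ and write $xy=\sum_iz_i$ with $z_i\in B$. Then $y=\sum_ix'z_i$. No $x'z_i$ vanishes, because $xx'z_i=z_i$. Hence there is exactly one index $i$.
\end{proof}

\begin{proposition}\label{prop:inverse}
Let $D\subseteq B$ and $\xi=\sum_{x\in D}x$. Let $\eta$ be a formal sum such that all terms of $\xi\eta$ and of $\eta\xi$ lie in $E$, and such that $\xi\eta\xi=\xi$ and $\eta\xi\eta=\eta$. Then every $x\in D$ is invertible, and $\eta=\sum_{x\in D}x'$.
\end{proposition}

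\begin{proof}
Write $\eta=\sum_{i\in J}y_i$ with $y_i\in B$, and $\xi\eta=\sum_{e\in E}n_ee$. By the hypothesis and Lemma~\ref{lem:units}, for $x\in D$ the product $xy_i$ is a multiple of $l(x)$, and $y_ix$ is a multiple of $r(x)$.

Fix $x\in D$. Comparing coefficients of $x$ in $(\xi\eta)\xi=\xi$ gives $n_{l(x)}=1$. So there is exactly one pair $(z,i)\in D\times J$ such that $l(x)$ is a term of $zy_i$, and for this pair $zy_i=l(x)$. Write $y_ix=n\,r(x)$. Then
\[x=(zy_i)x=z(y_ix)=n\,z\,r(x),\]
which forces $n=1$ and $z=x$. Thus $x$ is invertible with $x'=y_i$. By the uniqueness of the pair, $x'$ occurs in $\eta$ exactly once.

Conversely, let $y$ be a term of $\eta$. From $\eta(\xi\eta)=\eta$ we get $n_{r(y)}\neq0$, so $r(y)=l(x)$ for some $x\in D$. Writing $yx=n\,r(x)$, we find $y=(yx)x'=nx'$. Hence $y=x'$.
\end{proof}

Suppose now that $B$ also has a comonoid structure $(\delta,\eps)$ in $\hSpan$. Reversing these spans gives a second product $*$, with its own data $F,t,b$ in place of $E,l,r$. A span from $B$ to $B$ is a formal sum of pairs $(x,y)\in B\times B$, and convolution is the product
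\begin{equation}\label{eq:conv}
(x,y)\odot(z,w)=(x*z,\,yw),
\end{equation}
where the right side is expanded bilinearly. This makes $B\times B$ a monoid in $\hSpan$. Its set of identities is $F\times E$, and its two retractions are $t\times l$ and $b\times r$. The identity span is $1_B=\sum_x(x,x)$.

\subsection{The oplax Hopf monoid of a vacant double groupoid}

A vacant double groupoid with set of boxes $B$ determines five relations:
\begin{equation}\label{eq:standard}
\begin{aligned}
m&\colon B^2\hookleftarrow\{(x,y)\mid r(x)=l(y)\}\xrightarrow{xy}B,&\quad j&\colon1\leftarrow E\hookrightarrow B,\\
\delta&\colon B\xleftarrow{x*y}\{(x,y)\mid b(x)=t(y)\}\hookrightarrow B^2,&\eps&\colon B\hookleftarrow F\to1,\\
s&\colon B\xleftarrow{x}B\xrightarrow{x^{-1}}B.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:exist}
There is exactly one choice of structure 2-cells that makes \eqref{eq:standard} an oplax Hopf monoid in $\Span$.
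\end{proposition}

\begin{proof}
Let $G_{n,k}$ be the span from $B^n$ to $B^k$ that applies the $k$-fold comultiplication to each input and then multiplies corresponding outputs. For $n,k\ge1$ its apex is the set of grids with $n$ columns and $k$ rows, and its legs take the composites of columns and of rows. It is a relation by Lemma~\ref{lem:cross}. So are $G_{0,k}=j^{\ot k}$ and $G_{n,0}=\eps^{\ot n}$.

The category axioms provide the (co)associators and (co)unitors. The target of $\theta$ is $G_{2,2}$, and $\theta$ exists by Lemma~\ref{lem:cross}(a). Parts (b) and (c) of that lemma provide $\theta_0$ and $\chi$, and $\chi_0$ is the map $P\to1$.

We have $s=\sum_y(y^v,y^h)$. By \eqref{eq:conv}, the product $(x,x)\odot(y^v,y^h)$ is nonzero only if $x$ and $y$ have the same bottom and right side, that is, only if $x=y$. The opposite product is treated in the same way at the upper left corner. Therefore
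\begin{equation}\label{eq:1s}
1_B\odot s=\sum_{x\in B}(t(x),l(x)),\qquad s\odot1_B=\sum_{x\in B}(b(x),r(x)).
\end{equation}
Since $j\eps$ has apex $F\times E$, we obtain $\tau_1=(t,l)$ and $\tau_2=(b,r)$. Using vacancy once more,
\begin{align*}
1_B\odot s\odot1_B&=\sum_{x,y}(t(x)*y,\,l(x)y)=\sum_x(x,x)=1_B,\\
s\odot1_B\odot s&=\sum_{x,y}(y^v*t(x),\,y^hl(x))=\sum_x(x^v,x^h)=s
\end{align*}
in $\hSpan$. By Remark~\ref{rem:relation}, the 2-cells required to be invertible are so. Every structure 2-cell has a relation as its target, and by Appendix~\ref{app:obj} so do the two sides of every axiom. Hence the 2-cells are unique and all axioms hold.
\end{proof}

\subsection{The converse}

We first show that two groupoid structures related by the 2-cells \eqref{eq:cells} automatically satisfy the interchange law.

\begin{proposition}\label{prop:two}
Let $B$ carry two groupoid structures, written $xy$ and $x*y$, which satisfy (a), (b) and (c) of Lemma~\ref{lem:cross}. Then they form a vacant double groupoid.
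\end{proposition}

\begin{proof}
Suppose $z*w$ is defined, and apply (a) with $x=l(z*w)$ and $y=z*w$. By (b), $u_{11}$ and $u_{21}$ lie in $E$. Hence $u_{11}=l(z)$ and $u_{21}=l(w)$, so that $l(z*w)=l(z)*l(w)$. A map of groupoids preserving composites is a functor, so $l$ is a vertical functor. The same argument applies to $r$. With (c) in place of (b), it shows that $t$ and $b$ are horizontal functors.

Next let $x$ and $y$ have the same top and the same left side, and put $z=x^hy$. Then
\[z*z^v=t(z)=t(x)^ht(y)\in E.\]
By (b), $z\in E$, and so $x=y$. For a grid $\grid xyzw$, both sides of the interchange law are defined, with top $t(x)t(y)$ and left side $l(x)*l(z)$. They are therefore equal.

Finally, let $f\in F$ and $e\in E$ satisfy $l(f)=t(e)$. Then $ff^h=e*e^v$, and (a) yields a box $u_{11}$ with top $f$ and left side $e$.
\end{proof}

\begin{theorem}\label{thm:span}
Up to isomorphism, the oplax Hopf monoid structures on a set $B$ in $\Span$ correspond bijectively, by \eqref{eq:standard}, to the vacant double groupoids with set of boxes $B$.

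More strongly, let $m,j,\delta,\eps,s$ be spans such that
\begin{enumerate}[(i)]
\item $(B,m,j)$ is a monoid and $(B,\delta,\eps)$ is a comonoid in $\hSpan$;
\item there exist 2-cells $\theta,\theta_0,\chi,\tau_1,\tau_2$ as in \eqref{eq:cells} and \eqref{eq:tau}, subject to no axioms;
\item $1_B\odot s\odot1_B=1_B$ and $s\odot1_B\odot s=s$ in $\hSpan$.
\end{enumerate}
Then these spans are isomorphic to \eqref{eq:standard} for a unique vacant double groupoid.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:exist} it suffices to prove the second statement. Consider the convolution monoid $B\times B$ of \eqref{eq:conv}. The existence of $\tau_1$ and $\tau_2$ says that all terms of $1_B\odot s$ and $s\odot1_B$ lie in $F\times E$. So Proposition~\ref{prop:inverse} applies with $D$ the diagonal, $\xi=1_B$ and $\eta=s$. It shows that each $(x,x)$ has an inverse, which we name $(x^v,x^h)$, and that $s=\sum_x(x^v,x^h)$. Explicitly,
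\[(x*x^v,\,xx^h)=(t(x),l(x)),\qquad(x^v*x,\,x^hx)=(b(x),r(x)).\]
A pair of formal sums expands to a single element of $B\times B$ only if each is a single element of $B$. Hence $x$ is invertible for both products. By Lemma~\ref{lem:groupoid}, both products come from groupoid structures, which are determined by $m$ and $\delta$.

Now the existence of $\theta$, $\theta_0$ and $\chi$ gives respectively (a), (b) and (c) of Lemma~\ref{lem:cross}. By Proposition~\ref{prop:two} we have a vacant double groupoid. Its antipode span is $\sum_x(x^v,x^h)=s$.
\end{proof}

\begin{corollary}\hfill
\begin{enumerate}[(i)]
\item An oplax bimonoid in $\Span$ has an oplax antipode if and only if its multiplication and its reversed comultiplication both come from groupoids.
\item In an oplax Hopf monoid in $\Span$ or $\Span|\Vv$, the 2-cell $\theta$ is invertible.
\item The 2-cell $\chi_0$ of such an object is invertible if and only if the double groupoid comes from an exact factorization of a group. In that case all structure 2-cells are invertible.
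\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from the theorem and Propositions~\ref{prop:two} and~\ref{prop:exist}. For (ii), the interchange law shows that $\theta$ is surjective, and it is injective because its source is a relation. For (iii), $\chi_0$ is the map $P\to1$. If $P$ is a singleton, then $E$ and $F$ are groups and $(t,l),(b,r)\colon B\to F\times E$ are bijections. So $\theta_0,\chi,\tau_1,\tau_2$ are invertible.
\end{proof}

\begin{corollary}
For any category $\Cc$ with finite limits, the oplax Hopf monoids in $\Span(\Cc)$ are, up to isomorphism, the internal double groupoids in $\Cc$ for which $(t,l)\colon B\to F\times_PE$ is invertible.
\end{corollary}

\begin{proof}
Let $B$ be an oplax Hopf monoid. Each functor $\Cc(Z,-)$ preserves finite limits, so by the theorem each $\Cc(Z,B)$ is a vacant double groupoid. Restriction along $Z'\to Z$ preserves both compositions and their identities, hence also $l,r,t,b$ and the inverses. By the Yoneda lemma, $B$ is an internal vacant double groupoid with structure spans \eqref{eq:standard}. Conversely, for an internal vacant double groupoid, the 2-cells that Proposition~\ref{prop:exist} gives on $\Cc(Z,B)$ are natural in $Z$, since their targets are relations. They therefore come from 2-cells in $\Span(\Cc)$, which satisfy the same axioms and are unique.
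\end{proof}

\section{Oplax Hopf monoids in $\Span|\Vv$}\label{sec:V}

In this section we add components in $\Vv$ to the structures found above, and then determine the morphisms.

\subsection{Graded bialgebras and Hopf algebras}

\begin{definition}\label{def:hopf}
Let $\Tt$ be a vacant double groupoid with set of boxes $B$. A \emph{Hopf $\Tt$-algebra} in $\Vv$ is a family $(A_x)_{x\in B}$ with morphisms
\begin{gather*}
m_{x,y}\colon A_x\ot A_y\to A_{xy},\qquad j_e\colon I\to A_e\quad(e\in E),\\
\delta_{x,y}\colon A_{x*y}\to A_x\ot A_y,\qquad\eps_f\colon A_f\to I\quad(f\in F),\qquad S_x\colon A_x\to A_{x^{-1}},
\end{gather*}
given whenever the indices are defined. We require $(m,j)$ to be associative and unital, and $(\delta,\eps)$ coassociative and counital. For all grids $\grid xyzw$, vertically composable $e,e'\in E$, horizontally composable $f,f'\in F$ and points $o\in P$, we require
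\begin{equation}\label{eq:bialg}
\begin{gathered}
\delta_{xy,zw}\,m_{x*z,y*w}=(m_{x,y}\ot m_{z,w})(1\ot\sigma\ot1)(\delta_{x,z}\ot\delta_{y,w}),\\
\delta_{e,e'}\,j_{e*e'}=j_e\ot j_{e'},\qquad\eps_{ff'}\,m_{f,f'}=\eps_f\ot\eps_{f'},\qquad\eps_oj_o=1_I.
\end{gathered}
\end{equation}
For all $x\in B$ we require
\begin{equation}\label{eq:antipode}
\begin{aligned}
m_{x,x^h}(1\ot S_{x^v})\delta_{x,x^v}&=j_{l(x)}\eps_{t(x)},\\
m_{x^h,x}(S_{x^v}\ot1)\delta_{x^v,x}&=j_{r(x)}\eps_{b(x)}.
\end{aligned}
\end{equation}
\end{definition}

\begin{examples}\label{ex:hopf}\hfill
\begin{enumerate}
\item For the horizontal double groupoid of the codiscrete groupoid $X^2$, this is a Hopf $\Vv$-category with set of objects $X$. For the vertical one it is a Hopf $\Vv$-opcategory.
\item For the vertical double groupoid of a group, it is a Hopf group-coalgebra.
\item For any $\Tt$, the constant family at a Hopf monoid of $\Vv$ is a Hopf $\Tt$-algebra, so every $\Tt$ occurs. The exact factorization $S_3=C_3C_2$ gives an example in which neither direction is discrete.
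\end{enumerate}
\end{examples}

Gradings of Hopf algebras by double groupoids also occur in the work of Ani\'c and Felder \cite{AF} on restricted quantum groups, where all commutative squares of a groupoid are used. For bimonoids we need the simplicial version of \eqref{eq:bialg}.

\begin{definition}\label{def:bialg}
Let $Y$ be a 2-Segal set. A \emph{$Y$-algebra} in $\Vv$ is a family $(A_x)_{x\in Y_1}$ with morphisms $m_a\colon A_{d_2a}\ot A_{d_0a}\to A_{d_1a}$ for $a\in Y_2$ and $j_e\colon I\to A_{s_0e}$ for $e\in Y_0$, such that
\begin{align*}
m_{d_1w}(m_{d_3w}\ot1)&=m_{d_2w}(1\ot m_{d_0w})&&(w\in Y_3),\\
m_{s_0x}(j_{d_1x}\ot1)&=1=m_{s_1x}(1\ot j_{d_0x})&&(x\in Y_1).
\end{align*}
A \emph{$Y$-coalgebra} is a $Y$-algebra in $\Vv^{\mathrm{op}}$.

Let $X$ be a double 2-Segal set, and mark the operators in its second variable with a prime. An \emph{$X$-bialgebra} is a family with an $X_{\bullet,1}$-algebra structure $(m,j)$ and an $X_{1,\bullet}$-coalgebra structure $(\delta,\eps)$ such that
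\begin{align*}
\delta_{d_1w}\,m_{d'_1w}&=(m_{d'_2w}\ot m_{d'_0w})(1\ot\sigma\ot1)(\delta_{d_2w}\ot\delta_{d_0w})&&(w\in X_{2,2}),\\
\delta_{s_0w}\,j_{d'_1w}&=j_{d'_2w}\ot j_{d'_0w}&&(w\in X_{0,2}),\\
\eps_{d_1w}\,m_{s'_0w}&=\eps_{d_2w}\ot\eps_{d_0w}&&(w\in X_{2,0}),\\
\eps_{s_0w}\,j_{s'_0w}&=1_I&&(w\in X_{0,0}).
\end{align*}
\end{definition}

\subsection{The classification}

The following is our main result. Its first part is a direct consequence of Stern's theorem and is included for completeness.

\begin{theorem}\label{thm:main}
Let $\Vv$ be a braided monoidal category and let $A=(A_x)_{x\in B}$ be any object of $\Span|\Vv$. The following hold up to isomorphism.
\begin{enumerate}
\item A pseudomonoid (resp.\ pseudocomonoid) structure on $A$ is exactly a 2-Segal set $Y$ with $Y_1=B$, together with a $Y$-algebra (resp.\ $Y$-coalgebra) structure on $A$.
\item An oplax bimonoid structure on $A$ is exactly a double 2-Segal set $X$ with $X_{1,1}=B$ satisfying the cross condition, together with an $X$-bialgebra structure on $A$.
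\item An oplax Hopf monoid structure on $A$ is exactly a vacant double groupoid $\Tt$ with set of boxes $B$, together with a Hopf $\Tt$-algebra structure on $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The underlying structures in $\Span$ are given by Theorems~\ref{thm:stern}, \ref{thm:bimon} and~\ref{thm:span}. Components for their 1-cells are precisely the families of morphisms in the two definitions above. By Remark~\ref{rem:lift}, it remains to write out \eqref{eq:factor} for each structure 2-cell.

In (1), the associator is a map between spans with apex $Y_3$, and the unitors are maps between spans with apex $Y_1$. They give the equations of a $Y$-algebra, and dually. In (2), by Theorem~\ref{thm:bimon}, the 2-cells $\theta,\theta_0,\chi,\chi_0$ give in this order the four equations of an $X$-bialgebra.

In (3), the (co)associators and (co)unitors give (co)associativity and (co)unitality. By Lemma~\ref{lem:cross}, the sources of $\theta,\theta_0,\chi,\chi_0$ are indexed by the $2\times2$ grids, the composable pairs in $E$, the composable pairs in $F$ and the points. These 2-cells give \eqref{eq:bialg}. By \eqref{eq:1s}, the apex of $1\odot s$ is $B$, and the component at $x$ is $m_{x,x^h}(1\ot S_{x^v})\delta_{x,x^v}$. The component of $j\eps$ at $\tau_1(x)=(t(x),l(x))$ is $j_{l(x)}\eps_{t(x)}$. So $\tau_1$ gives the first equation of \eqref{eq:antipode}, and in the same way $\tau_2$ gives the second.
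\end{proof}

The theorem of \cite[\S6.2]{BFVV} is the case where $Y$ is the nerve of a codiscrete groupoid or the constant simplicial set on its arrows, $\Tt$ is as in Examples~\ref{ex:hopf}(1), and $X$ is the bisimplicial set of grids of $\Tt$.

\subsection{Morphisms}

Let $\Ww$ be a double category and $\Tt$ a vacant double groupoid. Call a double functor $p\colon\Ww\to\Tt$ \emph{admissible} if it is bijective on vertical identities and is a covering of horizontal categories. The latter means that for each box $x$ of $\Tt$ and each horizontal identity $e$ of $\Ww$ over $l(x)$, there is exactly one box $u$ over $x$ with $l(u)=e$.

\begin{theorem}\label{thm:mor}
Let $A$ be a Hopf $\Tt$-algebra and $A'$ a Hopf $\Tt'$-algebra. An oplax bimonoid morphism $A\to A'$ is exactly a span of double categories $\Tt\xleftarrow{p}\Ww\xrightarrow{q}\Tt'$ with $p$ admissible, together with morphisms $\alpha_u\colon A_{p(u)}\to A'_{q(u)}$ such that
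\begin{equation}\label{eq:mor}
\begin{aligned}
\alpha_{uv}\,m&=m'(\alpha_u\ot\alpha_v),&\qquad\alpha_e\,j_{p(e)}&=j'_{q(e)},\\
\delta'\alpha_{u*v}&=(\alpha_u\ot\alpha_v)\delta,&\eps'_{q(f)}\alpha_f&=\eps_{p(f)}
\end{aligned}
\end{equation}
for all composable boxes $u,v$, horizontal identities $e$ and vertical identities $f$ of $\Ww$. The 2-cells are the double functors between the middle terms that commute with the legs and satisfy \eqref{eq:factor}.
\end{theorem}

\begin{proof}
We first work in $\Span$. Fix a span $B\xleftarrow{p}W\xrightarrow{q}B'$ and put $W_x=p^{-1}(x)$. We translate in turn the data and axioms of Appendix~\ref{app:mor}.

\emph{The horizontal structure.} The 2-cell $\phi$ consists of maps
\[(\lambda_{x,y},\rho_{x,y})\colon W_{xy}\to W_x\times W_y\qquad\text{with}\qquad q(\lambda_{x,y}u)\,q(\rho_{x,y}u)=q(u),\]
and $\phi_0$ says that $q$ maps $p^{-1}(E)$ into $E'$. The associativity and unit axioms read
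\begin{equation}\label{eq:lr}
\begin{gathered}
\lambda_{x,y}\lambda_{xy,z}=\lambda_{x,yz},\qquad\rho_{x,y}\lambda_{xy,z}=\lambda_{y,z}\rho_{x,yz},\qquad\rho_{xy,z}=\rho_{y,z}\rho_{x,yz},\\
\lambda_{x,r(x)}=1=\rho_{l(x),x}.
\end{gathered}
\end{equation}
In particular $\lambda_{x,y}$ is bijective, with inverse $\lambda_{xy,y^h}$. On $W_x$ define $l=\lambda_{l(x),x}$ and $r=\rho_{x,r(x)}$. Special cases of \eqref{eq:lr} are
\[l\lambda_{x,y}=l,\qquad r\lambda_{x,y}=l\rho_{x,y},\qquad r\rho_{x,y}=r.\]
Since $\lambda_{x,y}$ and $l\colon W_y\to W_{l(y)}$ are bijective, $(\lambda_{x,y},\rho_{x,y})$ is a bijection from $W_{xy}$ onto the set of $(u,v)\in W_x\times W_y$ with $r(u)=l(v)$. Its inverse defines a composite $uv$. By \eqref{eq:lr}, this makes $W$ a category with identities $p^{-1}(E)$, such that $p$ is a covering and $q$ is a functor. Conversely, factorizations lift uniquely along a covering. So any such category structure defines $\phi$ and $\phi_0$, and the two constructions are mutually inverse.

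\emph{The vertical structure.} The 2-cell $\psi$ is an operation $u*v$, defined whenever $p(u)*p(v)$ is, and preserved by $p$ and $q$. The 2-cell $\psi_0$ is a section $\iota\colon F\to W$ of $p$ with $q\iota(F)\subseteq F'$. The axioms say that $*$ is associative with units $\iota(f)$. These data are therefore exactly a category structure on $W$ for which $p$ and $q$ are functors and $p$ is bijective on identities. Its source and target maps are $\iota tp$ and $\iota bp$.

\emph{Compatibility.} Axioms (M2) and (M4) are automatic, as their targets are relations. Axiom (M3) says that $\iota(ff')=\iota(f)\iota(f')$, so that $\iota$ is a horizontal functor.

An element of the source of (M1) is a tuple $(x,y,u,v)$ with $xy=p(u)*p(v)$. It determines a grid in $\Tt$, and factoring $u$ and $v$ over the rows gives a grid $(u_{ik})$ in $W$. Every $2\times2$ grid in $W$ arises in this way. One side of (M1) produces the pair $(u_{11}*u_{21},u_{12}*u_{22})$, and the other produces the factorization of $u*v$ over $(x,y)$. Each side also produces a grid in $\Tt'$, but by Lemma~\ref{lem:cross} this is determined by the pair together with $q(u)$ and $q(v)$. So (M1) says that the columns of a grid in $W$ are composable and that the interchange law holds.

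Both (M1) and (M3) thus hold if $W$ is a double category. Conversely, assume them. Then $t=\iota tp$ and $b=\iota bp$ are horizontal functors on $W$, so they commute with $l$ and $r$. The grid $\grid{l(u)}{u}{l(v)}{v}$ gives $u*v=(l(u)*l(v))(u*v)$. The first factor lies over $E$, so $l(u*v)=l(u)*l(v)$. The same argument applies to $r$, and hence $W$ is a double category.

By Remark~\ref{rem:lift}, a lift to $\Span|\Vv$ consists of components $\alpha_u$ for which $\phi,\phi_0,\psi,\psi_0$ satisfy \eqref{eq:factor}. These are the equations \eqref{eq:mor}. Finally, a map of spans respects $\phi,\phi_0,\psi,\psi_0$ exactly when it preserves both compositions and their identities.
\end{proof}

\begin{corollary}
The objects $A$ and $A'$ are equivalent in $\OplBimon(\Span|\Vv)$ if and only if there are an isomorphism $q\colon\Tt\to\Tt'$ and isomorphisms $A_x\cong A'_{q(x)}$ preserving $m,j,\delta,\eps$.
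\end{corollary}

\begin{proof}
An equivalence in $\Span|\Vv$ has bijective legs and invertible components, so the theorem provides the isomorphisms. Conversely, such isomorphisms and their inverses define mutually inverse morphisms.
\end{proof}

\begin{remark}
In contrast with the classical case, oplax bimonoid morphisms need not preserve antipodes. Let $\Tt$ have one box, let $\Tt'$ be the vertical double groupoid of $\mathbb Z$, and let $\Ww\subseteq\Tt'$ be given by the submonoid $\mathbb N$. Take all components to be $I$. The span $g=(1\leftarrow\mathbb N\hookrightarrow\mathbb Z)$ is a morphism by Theorem~\ref{thm:mor}, but there is no 2-cell in either direction between $gs$ and $s'g$.
\end{remark}

\section{Frobenius structures}\label{sec:frob}

In this section $\Vv=\Vect$ is the category of vector spaces over a field $\Bbbk$. We fix an oplax Hopf monoid $A$ in $\Span|\Vect$, which by Theorem~\ref{thm:main} is a Hopf $\Tt$-algebra. We write $m$ as juxtaposition and $1_e=j_e(1)$, and use Sweedler notation. Each $A_e$ with $e\in E$ is an algebra, possibly zero, and each $A_o$ with $o\in P$ is a Hopf algebra.

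\subsection{Nondegenerate pairings}

We use the following consequence of the classical Larson--Sweedler theorem \cite{LS}. A finite dimensional Hopf algebra $H$ has $\omega\in H^*$ and $\Lambda\in H$ such that
\[h_1\,\omega(h_2)=\omega(h)1,\qquad\Lambda h=\eps(h)\Lambda,\qquad\omega(\Lambda)=1\]
for all $h\in H$. The proof of the next lemma is the argument of Kreimer and Takeuchi for Galois extensions \cite{KT}.

\begin{lemma}\label{lem:galois}
Let $e\in E$ and $o=b(e)$, and suppose that $H=A_o$ is finite dimensional. Then $A_e$ is finite dimensional and has a linear form $\nu_e$ whose kernel contains no nonzero left or right ideal.
\end{lemma}

\begin{proof}
We may assume $A_e\ne0$. The map $\delta_{e,o}\colon a\mapsto a_0\ot a_1$ makes $A_e$ a right $H$-comodule algebra. Consider
\[\beta\colon A_e\ot A_e\to A_e\ot H,\qquad a\ot c\mapsto ac_0\ot c_1.\]
By coassociativity and the two equations \eqref{eq:antipode} for $x=e$, it has the inverse
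\[(m_{e,e}\ot1)(1\ot S_{e^v}\ot1)(1\ot\delta_{e^v,e}).\]
If $c$ is coinvariant, then $\beta(1_e\ot c)=\beta(c\ot1_e)$, so $c\in\Bbbk1_e$. The element $a_0\,\omega(a_1)$ is coinvariant, and we define $\nu_e$ by $\nu_e(a)1_e=a_0\,\omega(a_1)$. Write $\beta^{-1}(1_e\ot\Lambda)=\sum_ic^i\ot d^i$. For all $a\in A_e$,
\[\sum_ic^i\nu_e(d^ia)=\sum_ic^id^i_0a_0\,\omega(d^i_1a_1)=a_0\,\omega(\Lambda a_1)=a.\]
So the finitely many $c^i$ span $A_e$, and the bilinear form $\nu_e(ca)$ is nondegenerate.
\end{proof}

\begin{proposition}\label{prop:pairing}
If $A_o$ is finite dimensional for all $o\in P$, then every $A_x$ is finite dimensional, and every pairing $A_x\times A_{x^h}\to\Bbbk$, $(a,c)\mapsto\nu_{l(x)}(ac)$, is nondegenerate.
\end{proposition}

\begin{proof}
Suppose $0\neq a\in A_x$. By counitality, $\eps_{t(x)}$ and $\eps_{b(x)}$ are nonzero. Hence \eqref{eq:antipode} gives
\[1_{l(x)}\in A_xA_{x^h},\qquad1_{r(x)}\in A_{x^h}A_x.\]
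Writing $1_{r(x)}=\sum_ic^ia^i$, we see that $A_x=\sum_iA_{l(x)}a^i$ is finite dimensional. We also see that the right ideal $aA_{x^h}$ of $A_{l(x)}$ and the left ideal $A_{x^h}a$ of $A_{r(x)}$ are nonzero. By Lemma~\ref{lem:galois}, $\nu_{l(x)}(aA_{x^h})\ne0$ and $\nu_{r(x)}(A_{x^h}a)\neq0$. The first conclusion for $x$ and the second for $x^h$ give nondegeneracy.
\end{proof}

\subsection{Frobenius pseudomonoid structure}

A \emph{Frobenius pseudomonoid} \cite[\S2.3]{BFVV} is a pseudomonoid $(m,j)$ and pseudocomonoid $(\Delta,\nu)$ with coherent isomorphisms
\begin{equation}\label{eq:frob}
(1\ot m)(\Delta\ot1)\cong\Delta m\cong(m\ot1)(1\ot\Delta).
\end{equation}
Remark~\ref{rem:lift} applies to this notion too. The multiplication and unit spans of a groupoid, together with their reverses, form a Frobenius pseudomonoid in $\Span$ \cite[\S4.5]{BFVV}. In that case all three spans in \eqref{eq:frob} are the relation $xy=zw$.

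\begin{theorem}\label{thm:frob}
For an oplax Hopf monoid $A$ in $\Span|\Vect$, the following are equivalent.
\begin{enumerate}[(i)]
\item The Hopf algebra $A_o$ is finite dimensional for every point $o$.
\item Every component $A_x$ is finite dimensional.
\item The pseudomonoid $(A,m,j)$ extends to a Frobenius pseudomonoid.
\item The pseudocomonoid $(A,\delta,\eps)$ extends to a Frobenius pseudomonoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:pairing} shows that (i) and (ii) are equivalent. Assume them, and write $\nu$ for all the forms $\nu_e$. By nondegeneracy, for $c\in A_{xy}$ there is a unique tensor $\Delta_{x,y}(c)=c'\ot c''$ in $A_x\ot A_y$ (summation understood) such that
\[\nu(ac')\,\nu(c''d)=\nu(acd)\qquad(a\in A_{x^h},\ d\in A_{y^h}).\]
Again by nondegeneracy, this tensor is characterized by either of the conditions
\begin{equation}\label{eq:char}
\nu(ac')\,c''=ac\quad\text{for all }a,\qquad\qquad c'\,\nu(c''d)=cd\quad\text{for all }d.
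\end{equation}
Taking $x\in E$ and $a=1_x$, or $y\in E$ and $d=1_y$, gives counitality. For $c\in A_{xyz}$, pair the outer factors of either iterated coproduct with $a\in A_{x^h}$ and $d\in A_{z^h}$. In both cases the result is $acd$, which gives coassociativity. The first condition in \eqref{eq:char} shows that $\Delta(cg)=c'\ot c''g$, and the second that $\Delta(gc)=gc'\ot c''$, for every homogeneous $g$ for which the product is defined. These are the equations \eqref{eq:factor} for the isomorphisms \eqref{eq:frob} of the horizontal groupoid. By Remark~\ref{rem:lift}, (iii) holds.

Still assuming (ii), transpose all structure maps. This makes $(A_x^*)_{x\in B}$ a Hopf algebra over the transpose of $\Tt$, with antipode components $(S_{x^{-1}})^*$. Applying the above construction to it and dualizing back gives (iv).

Conversely, suppose $A$ carries any Frobenius pseudomonoid structure. Let $\mathrm{ev}$ be its multiplication followed by its counit, and $\mathrm{coev}$ its unit followed by its comultiplication. Then \eqref{eq:frob} gives $1_A\cong(\mathrm{ev}\ot1)(1\ot\mathrm{coev})$. By \eqref{eq:factor}, the identity of $A_x$ equals $(\mathrm{ev}_u\ot1)(1\ot\mathrm{coev}_w)$ for a single pair of components $\mathrm{coev}_w\colon\Bbbk\to A_y\ot A_x$ and $\mathrm{ev}_u\colon A_x\ot A_y\to\Bbbk$. Such a map has finite rank. So each of (iii) and (iv) implies (ii).
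\end{proof}

\appendix
\section{Coherence axioms}

The axioms below are drawn in full in \cite[Appendix~A]{BFVV}.

\subsection{Oplax Hopf monoid axioms}\label{app:obj}

Each axiom equates two parallel 2-cells. The table lists their targets up to invertible constraints, with $G_{n,k}$ as in the proof of Proposition~\ref{prop:exist}.
\begin{center}
\begin{tabular}{l|l}
Axioms&Targets\\\hline
$(m,j)$ is a pseudomonoid&$G_{4,1}$, $G_{2,1}$\\
$(\delta,\eps)$ is a pseudocomonoid&$G_{1,4}$, $G_{1,2}$\\
$(\delta,\theta,\theta_0)$ is an oplax morphism&$G_{3,2}$, $G_{1,2}$\\
$(\eps,\chi,\chi_0)$ is an oplax morphism&$G_{3,0}$, $G_{1,0}$\\
the coassociator is a 2-cell of $\PsMon$&$G_{2,3}$, $G_{0,3}$\\
the counitors are 2-cells of $\PsMon$&$G_{2,1}$, $G_{0,1}$\\
$(s,\tau_1,\tau_2)$ is an oplax antipode&$G_{1,1}$, $s$
\end{tabular}
\end{center}

\subsection{Oplax bimonoid morphism axioms}\label{app:mor}

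An oplax bimonoid morphism is an oplax morphism $(g,\phi,\phi_0)$ of pseudomonoids and an oplax morphism $(g,\psi,\psi_0)$ of pseudocomonoids, subject to four further axioms. Primes mark the structure of the target. Each axiom equates two pastings, which we list in order of application.
\begin{enumerate}[(M1)]
\item From $(g\ot g)\delta m$ to $(m'\ot m')(1\ot\sigma\ot1)(\delta'g\ot\delta'g)$: the pasting of $\theta$, $\phi\ot\phi$, $\psi\ot\psi$ equals that of $\psi$, $\phi$, $\theta'$.
\item From $(g\ot g)\delta j$ to $j'\ot j'$: the pasting of $\theta_0$, $\phi_0\ot\phi_0$ equals that of $\psi$, $\phi_0$, $\theta'_0$.
\item From $\eps m$ to $\eps'g\ot\eps'g$: the pasting of $\chi$, $\psi_0\ot\psi_0$ equals that of $\psi_0$, $\phi$, $\chi'$.
\item From $\eps j$ to $1_I$: the 2-cell $\chi_0$ equals the pasting of $\psi_0$, $\phi_0$, $\chi'_0$.
\end{enumerate}

\end{document}
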